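# Phase-sensitive Andreev conductance without thermal decay in a macroscopic SNS system with coplanar mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipative conductance of a many-mode Andreev interferometer is calculated for mirror separations $L$ far beyond the thermal length $\xi_T$. In this range the oscillations are usually reduced by the ratio $E_c/T$ of the Thouless energy to the temperature. We show that this factor is absent if the two mirrors lie in one plane and scattering conserves the momentum normal to it. The amplitude is then proportional to the number of modes and independent of $L/\xi_T$, even when the motion along the plane is diffusive. In a simple layout it is at least $2/9$ of the total conductance at temperatures well below the gap. Normal reflection at the mirrors sets no upper limit on $L$. For mirrors facing each other, we obtain the shape of a resonance at phase difference $\pi$ for any coupling and any quasiparticle loss. All results are theoretical.

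## 1. Introduction

The experiments of Chiang and Shevchenko [1] on indium–aluminium interferometers indicate that a clean normal metal remains sensitive to the phase difference $\varphi$ between two superconducting mirrors at separations $L\approx10^2\xi_T$. Here $\xi_T=v_F/T$, and we put $\hbar=k_B=1$. The oscillations amount to a few per cent. The long-range signal was attributed to quasiparticles with energies below $E_c\sim v_F/L$, which gives

$$\frac{\Delta G}{G}\sim\frac{E_c}{T}\sim\frac{\xi_T}{L}.\tag{1}$$

It was also argued that normal reflection at the mirrors would end the effect at $L/\xi_T\sim10^4$, even for an infinite phase-breaking length.

A $1/T$ decay, with $E_c=D/L^2$ for diffusion constant $D$, was observed in nanostructures [2]. It is the standard theoretical result for many-mode conductors [3–6]. Recent work on ballistic interferometers [7] finds a phase-dependent term that persists to high bias, but it alternates in sign with energy.

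Two exceptions to Eq. (1) are known to us. The weak-localization oscillations of Spivak and Khmel'nitskii [8] survive thermal averaging, but are only of order $e^2/h$. Closest to the present work, Samuelsson *et al.* [9] studied a ballistic single-mode SNS wire with a side lead. There all Andreev levels contribute to the injected current with one sign, so the phase dependence persists at $L\gg\xi_T$. We know of no such result, with an amplitude proportional to the number of modes, for a conductor in which disorder mixes the directions of motion.

The origin of Eq. (1) is simple. The oscillations come from interference between Andreev reflections at different mirrors [10]. If two amplitudes have delays differing by $\delta t$, their product acquires the factor

$$\langle e^{i\epsilon\,\delta t}\rangle=\frac{\pi T\delta t}{\sinh\pi T\delta t},\qquad \langle\,\cdots\rangle\equiv\int\frac{(\cdots)\,d\epsilon}{4T\cosh^2(\epsilon/2T)}.\tag{2}$$

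When $\delta t$ is spread over an interval $1/E_c$, only a fraction $E_c/T$ survives. The remedy, familiar from white-light interferometry, is to make the delays equal. Equal *mean* delays, whose role in the thermopower was studied in Ref. [11], are not enough.

Below we use a conservation law to equalize the delays of all interfering paths at once. Equation (1) is then replaced by a number of order unity, and the limit $L/\xi_T\sim10^4$ disappears.

## 2. Model

The normal metal is a bar $0<z<d$, with a cross section of area $A$ and width $W\gg\lambda_F$. Its Hamiltonian is

$$H=\frac{p_z^2}{2m}+H_\perp ,\tag{3}$$

where $H_\perp$ contains an arbitrary potential depending on $x$ and $y$ only. This allows for side walls, columnar defects and planar boundaries, all parallel to the axis. The transverse mean free path $l_\perp$ may be much shorter than $L$ and $\xi_T$.

Point defects, with mean free path $l$, violate Eq. (3). We assume $l\gg d$ and return to them in Sec. 3.2.1. Inelastic scattering is neglected.

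The lower face is covered by two normal reservoirs, which occupy fractions $p_1$ and $p_2=1-p_1$ of its area and absorb everything that reaches them. The upper face carries two superconducting mirrors. They occupy fractions $q_1$ and $q_2$ and are separated by a strip of free surface of width $L$. The mirrors are joined by a superconducting loop, and an external field $H_e$ sets their phase difference $\varphi=\chi_1-\chi_2$. The flux through the bar itself is taken to be negligible.

Let $E_n$, $n=1,\dots,N$, be the eigenvalues of $H_\perp$ below $E_F$. We neglect the fraction $\sim T/E_F$ of modes that open or close within the thermal window. An electron of energy $\epsilon$ crosses the bar with the matrix

$$U_\epsilon=\mathrm{diag}\,\exp\!\big[id\sqrt{2m(E_F+\epsilon-E_n)}\big],\tag{4}$$

and a hole with $U_{-\epsilon}^\dagger$. We label modes by the direction cosine $\mu=(1-E_n/E_F)^{1/2}$, which is distributed as $2\mu\,d\mu$. The flight time $t=d/v_F\mu$ does not depend on the transverse path.

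The reservoirs are represented by real orthogonal projectors $P_1$ and $P_2=1-P_1$ in mode space. The mirrors are represented by projectors $Q_1,Q_2$ with $Q_1Q_2=0$. This neglects diffraction at the contact edges.

Mirror $j$ has the Andreev matrix $r_j(\epsilon)e^{-i\chi_j}$, where $r_j=Q_jr_jQ_j$. Its normal reflection does not depend on $\chi_j$. For a transparent interface $r_j=a(\epsilon)Q_j$, where $|a|\le1$ is even in $\epsilon$ and equals 1 inside the gap $\Delta$ [12].

With the loop grounded, the conductance matrix of the reservoirs is [12, 13]

$$G_{ij}=G_Q\big\langle\delta_{ij}\,\mathrm{Tr}P_i-T^{ee}_{ij}+T^{he}_{ij}\big\rangle,\qquad G_Q=\frac{2e^2}{h}.\tag{5}$$

Here $T^{ee}_{ij}$ and $T^{he}_{ij}$ are the probabilities, summed over modes, that an electron from $j$ enters $i$ as an electron or as a hole.

We apply voltages $\pm V/2$ and define

$$G=\frac{I_1-I_2}{2V}=\frac14\sum_{i,j}(-1)^{i+j}G_{ij}.$$

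For a symmetric sample this is the two-terminal conductance. The probabilities for each incoming mode add up to at most 1, so

$$G\le G_QN/2 .\tag{6}$$

## 3. Results and discussion

### 3.1. $H_e=0$. Temperature dependence

At $H_e=0$ the conductance contains a term due to interference between the two mirrors. We show that this term does not decay at $T\gg E_c$. The phases are kept in the formulas for later use.

Every quasiparticle reaches the upper face exactly once. The Andreev block of the scattering matrix is therefore

$$s^{he}=U_{-\epsilon}^\dagger\big(r_1e^{-i\chi_1}+r_2e^{-i\chi_2}\big)U_\epsilon ,$$

and the normal block is independent of the phases. Define

$$n_\epsilon=U_\epsilon P_1U_\epsilon^\dagger,\qquad X_\epsilon=Q_1n_\epsilon Q_2 .$$

The cross term in $T^{he}_{11}=\mathrm{Tr}\,P_1s^{he}P_1s^{he\dagger}$ is $2\,\mathrm{Re}\,e^{-i\varphi}\,\mathrm{Tr}\,X_{-\epsilon}^\dagger r_1X_\epsilon r_2^\dagger$. Replacing either $P_1$ by $1-P_1$ reverses its sign, because $Q_1Q_2=0$. Hence, exactly within the model and for each realization of the disorder,

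$$G=G_b+2G_Q\,\mathrm{Re}\,e^{-i\varphi}\big\langle\mathrm{Tr}\,X_{-\epsilon}^\dagger r_1X_\epsilon r_2^\dagger\big\rangle ,\tag{7}$$

where $G_b$ is independent of $\varphi$.

For transparent mirrors the trace equals $|a|^2\,\mathrm{Tr}X^\dagger_{-\epsilon}X_\epsilon$. It turns into its complex conjugate under $\epsilon\to-\epsilon$, so its average is real. Thus

$$G=G_b+\tfrac12\Delta G\cos\varphi,\qquad \Delta G=4G_Q\big\langle|a|^2\,\mathrm{Tr}X_{-\epsilon}^\dagger X_\epsilon\big\rangle .$$

Write $\|Y\|^2=\mathrm{Tr}\,Y^\dagger Y$ and introduce

$$S=\|X_0\|^2,\qquad w(\epsilon)=\frac{\|n_\epsilon-n_0\|^2}{N},\qquad \alpha(T)=\langle|a|^2\rangle\ge\tanh\frac{\Delta}{2T}.$$

The quantity $S$ belongs to the normal bar and does not depend on temperature. It determines the amplitude through

$$\big|\Delta G-4G_Q\,\alpha(T)\,S\big|\le2G_QN\big\langle\sqrt w\,\big\rangle .\tag{8}$$

To prove this, note that $\|Q_1YQ_2\|^2\le\|Y\|^2/2$ for Hermitian $Y$, since the two off-diagonal blocks have equal norms. Taking $Y=n_\epsilon-\frac12$ gives $\|X_\epsilon\|^2\le N/8$. Taking $Y=n_\epsilon-n_0$ gives $\|X_\epsilon-X_0\|^2\le Nw/2$. By the Cauchy–Schwarz inequality,

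$$\big|\mathrm{Tr}X_{-\epsilon}^\dagger X_\epsilon-S\big|\le\|X_{-\epsilon}-X_0\|\,\|X_\epsilon\|+\|X_0\|\,\|X_\epsilon-X_0\|\le\frac N4\Big[\sqrt{w(-\epsilon)}+\sqrt{w(\epsilon)}\Big].$$

Multiplying by $4G_Q|a|^2$ and averaging gives Eq. (8).

It remains to estimate $w$. With $M=U_0^\dagger U_\epsilon$ we have

$$Nw=\mathrm{Tr}\,P_2MP_1M^\dagger+\mathrm{Tr}\,P_1MP_2M^\dagger .$$

So $w$ is the fraction of states that $M$ carries across the line between the reservoirs. We take this line to be straight, of length $A/W$.

Expand the phase in Eq. (4) in $E_n$ around a given $\mu$. Up to a common phase, $M$ is then the transverse evolution for a time

$$\delta t=\frac{\partial t}{\partial E_F}\,\epsilon=-\frac{d}{v_F}\,\frac{\epsilon}{2E_F\mu^3},$$

where the derivative is taken at fixed $E_n$. The common phase, which contains the large term $\epsilon t$, cancels in $MP_1M^\dagger$.

Quasiclassically, only states within $v_F|\delta t|$ of the line can cross it. Their fraction is at most $b/\mu^3$, where $b=|\epsilon|d/E_FW$. Therefore

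$$w\lesssim\int_0^1 2\mu\,\min(1,b/\mu^3)\,d\mu\le3b^{2/3},$$

and Eq. (8) becomes

$$\Delta G=4G_Q\,\alpha(T)\,S+G_QN\cdot O\!\left[\Big(\frac{T}{E_F}\,\frac dW\Big)^{1/3}\right].\tag{9}$$

The error estimate is crude. What matters is that it contains only $T/E_F$ and the shape of the bar. Neither term contains $L/\xi_T$, and all quasiparticles inside the gap contribute equally.

### 3.2. $H_e\ne0$

#### 3.2.1. Nonresonance oscillations

By Eq. (7), the conductance oscillates harmonically with the flux in the loop, with period $hc/2e$. We now show that $S$ is of order $N$.

Consider auxiliary spinless fermions that fill all states in the range of $P_1$ and then evolve with $U_0$. Their final one-particle density matrix is $n_0$. Let $\mathcal N_j$ be the number found under mirror $j$. Wick's theorem gives

$$\mathrm{Cov}(\mathcal N_1,\mathcal N_2)=\mathrm{Tr}\,Q_1n_0Q_2(1-n_0)=-S .\tag{10}$$

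The Andreev amplitude thus equals the partition noise of a two-dimensional Fermi gas released from one part of the cross section.

For $d/W\ll k_FW$, the phase in Eq. (4) can be linearized over the range of energies that the projectors connect. In a narrow band around $\mu$, $U_0$ is then $e^{-iH_\perp t}$ up to a phase. The bands contribute additively:

$$S=N\int_0^1 2\mu\,s(\mu)\,d\mu ,\tag{11}$$

where $-s(\mu)$ is the covariance per state.

*Diffusive transverse motion.* Let $\lambda_F\ll l_\perp\ll L$, with the metal far from localization. To leading order in $1/k_Fl_\perp$, fluctuations are described by the Boltzmann–Langevin equation [14]. For a band with $\nu$ states per unit area it reads

$$\partial_t\delta\varrho=D\nabla^2\delta\varrho-\nabla\!\cdot\mathbf j,\qquad \overline{j_k(\mathbf r,t)\,j_{k'}(\mathbf r',t')}=2\nu Df(1-f)\,\delta_{kk'}\,\delta(\mathbf r-\mathbf r')\,\delta(t-t').$$

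Here $D=D(\mu)$. The mean occupation $f$ solves the diffusion equation with reflecting walls, starting from 1 over reservoir 1 and 0 elsewhere. There are no initial fluctuations.

Let $u_j$ solve the same diffusion equation, starting from 1 under mirror $j$ and 0 elsewhere. Then

$$\delta\mathcal N_j=\int_0^tdt'\!\int d^2r\;\mathbf j(\mathbf r,t')\cdot\nabla u_j(\mathbf r,t-t'),$$

and so

$$s=-\frac{2D}{A}\int_0^t dt'\!\int d^2r\,f(1-f)\,\nabla u_1\!\cdot\!\nabla u_2 .$$

Here $f$ is taken at time $t'$ and $u_j$ at time $t-t'$. The diffusion equations and an integration by parts give

$$\frac{d}{dt'}\int f(1-f)u_1u_2\,d^2r=2D\int\Big[|\nabla f|^2u_1u_2+f(1-f)\nabla u_1\!\cdot\!\nabla u_2\Big]d^2r .$$

The integral on the left vanishes at $t'=0$, where $f(1-f)=0$. It also vanishes at $t'=t$, where $u_1u_2=0$. Hence

$$s(\mu)=\frac{2D}{A}\int_0^{t}dt'\!\int d^2r\,|\nabla f(\mathbf r,t')|^2\,u_1(\mathbf r,t-t')\,u_2(\mathbf r,t-t').\tag{12}$$

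This is positive for any connected cross section and any contact layout. It has the form of the long-range density correlations known in diffusive lattice gases [15].

The limit $t\gg W^2/D$ is universal. The weight $(2D/A)\int|\nabla f|^2d^2r$ is the rate of decrease of $A^{-1}\int f^2d^2r$. Its time integral is therefore $p_1-p_1^2=p_1p_2$, and it decays exponentially for $t'>W^2/D$. While this weight is appreciable, $u_j(\mathbf r,t-t')$ is exponentially close to $q_j$. So $s\to p_1p_2q_1q_2$, and for $W/l_\perp\ll d/W\ll E_F/T$ we obtain our main result:

$$\boxed{\;\Delta G=4\,p_1p_2\,q_1q_2\;\alpha(T)\,G_QN\;}\tag{13}$$

As an independent check, replace $U_0$ by a random unitary matrix. The off-diagonal elements of $n_0$ then have mean square $Np_1p_2/(N^2-1)$. The block $X_0$ has $q_1q_2N^2$ of them, which gives the same $S$ at large $N$.

For example, take a rectangular bar with equal reservoirs, and let the mirrors cover the outer thirds of the upper face, so that $L=W/3$. Equations (6) and (13) give

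$$\frac{\Delta G}{G}\ge\frac29\tanh\frac{\Delta}{2T}.\tag{14}$$

Multiplying all dimensions and mean free paths by a common large factor preserves every condition used, while $L/\xi_T$ grows without bound. For $T\ll\Delta$, Eq. (14) gives at least 22% at both $L/\xi_T=10^2$ and $10^4$. Equation (1) gives about 1% and 0.01%, and its diffusive version gives less still.

*A single planar boundary.* Neither diffusion nor a long bar is essential. Let a clean symmetric bar have one semitransparent boundary on its symmetry plane, with one reservoir and one mirror on each side.

A ray injected on one side arrives at the upper face as a superposition of two mirror-image rays, with probabilities $1-\mathcal D$ and $\mathcal D$. The element of $n_0$ between them has squared modulus $\mathcal D(1-\mathcal D)$. Thus $S=\sum\mathcal D(1-\mathcal D)$, summed over the pairs that land on the mirrors. For intermediate transparency this is of order $N$ already at $d\sim W$.

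*Imperfect mirrors.* Equation (7) holds for arbitrary $r_j$. We may therefore place barriers at the interfaces. We may also mount each superconductor on its own normal pillar, of height $h_j$ and with specular sides, containing any concentration of point defects.

If the pillars are disordered independently, averaging Eq. (7) replaces each $r_j$ by its mean. Quasiclassically this mean is a retroreflection amplitude $\gamma_j(\mu,\epsilon)$ [16]. For $T/E_F\to0$,

$$\Delta G=4G_QN\int_0^1 2\mu\,s(\mu)\,\mathrm{Re}\langle\gamma_1\gamma_2^*\rangle\,d\mu .\tag{15}$$

Three consequences follow.

First, identical specular barriers at the two mirrors only replace $|a|^2$ by the Andreev probability of a single barrier [12]. This does not involve $L$. The limit set by normal reflection in Ref. [1] is therefore absent in this geometry.

Second, for clean pillars and $T\ll\Delta$, Eq. (2) gives

$$\langle\gamma_1\gamma_2^*\rangle=\frac{y}{\sinh y},\qquad y=\frac{2\pi(h_1-h_2)}{\mu\,\xi_T}.$$

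The mirrors need to be coplanar only to within $\xi_T/2\pi$. For aluminium at 2 K this is about 1 μm.

Third, for statistically identical pillars the integrand contains $|\gamma|^2\ge0$. By Eq. (2), $T\Delta G$ is then a nondecreasing function of $T$ at fixed $\Delta$. However dirty the pillars are, the amplitude cannot decay faster than $1/T$.

For $\xi_T\ll l,h$ the amplitude does not decay at all, to leading order. Isotropic impurities enter the Eilenberger equation [16] through the angular averages of the Green functions. With the normal-state values of these averages, the solution at a distance $\zeta$ from the superconductor is

$$\gamma=a\exp\Big[\Big(\frac{2i\epsilon}{v_F}-\frac1l\Big)\frac{\zeta}{\mu}\Big].$$

The neglected anomalous average has modulus $\big|\int_0^1\gamma\,d\mu\big|\le\min(1,v_F/|\epsilon|\zeta)$, as an integration by parts shows. Its accumulated effect at $\epsilon\sim T$ is of order $(\xi_T/l)\ln(h/\xi_T)$, which vanishes as $\xi_T\to0$. Hence

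$$\langle|\gamma|^2\rangle=\alpha(T)\,e^{-2h/l\mu}.\tag{16}$$

Point defects in the pillars lower the amplitude by a temperature-independent factor.

#### 3.2.2. Resonant oscillations

A sharp line requires repeated Andreev reflections. Let the mirrors now cover the two end faces of a bar of length $L$, with a thin uniform normal electrode in the midplane. Current flows from this electrode into the loop.

The eigenmodes of $H_\perp$ do not mix, whatever the columnar disorder. In each mode we describe the electrode by the junction of Ref. [17]:

- The odd wave is reflected with amplitude $-1$.
- The even wave is reflected with amplitude $\rho=\sqrt{1-\Gamma}$ and exchanged with the reservoir with amplitude $\sqrt\Gamma$.
- The wave from the reservoir is reflected with amplitude $-\rho$.

Without losses, each mode is a symmetric junction of the kind solved in Ref. [9], and we claim no novelty for that case. We extend it to an arbitrary probability $\kappa$ of surviving a trip to a mirror and back. For $L/\xi_T\to\infty$ the conductance is $G=G_Q\sum_n\langle g_n\rangle$, with

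$$g=\frac{\Gamma(1+\kappa)}{1+\rho^2\kappa}\left[1-\frac{\Gamma\kappa}{1-\rho^2\kappa^2}\;\frac{\eta^2\sin^2(\varphi/2)}{\cos^2(\varphi/2)+\eta^2}\right],\qquad\eta=\frac{1-\rho\kappa}{(1+\rho)\sqrt\kappa}.\tag{17}$$

Putting $\kappa=|a(\epsilon)|^2$ includes the quasiparticles above the gap.

To derive Eq. (17), let $Z=\sqrt\kappa\,e^{i\theta}$ be the amplitude of one trip, where $\theta=\epsilon L/v_F\mu+\arg a$. In the even–odd basis, electrons $\psi_e$ turn into holes $\psi_h$ with the matrix $Ze^{-i\varphi\sigma_x/2}$. The reverse process has the matrix $Ze^{i\varphi\sigma_x/2}$.

The combinations $\psi_e\pm\sigma_z\psi_h$ decouple. A trip multiplies them by $\pm ZK$, where $K=\sigma_ze^{-i\varphi\sigma_x/2}$. The electrode multiplies them by $R=\mathrm{diag}(\rho,-1)$.

Put $C=\cos(\varphi/2)$ and $\beta=(1+\rho)C$. Then $\mathrm{Tr}\,RK=\beta$ and $\det RK=\rho$. The two combinations are reflected into the reservoir with amplitudes $F(\pm Z)$, where

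$$F(Z)=-\rho+\Gamma Z\big[K(1-ZRK)^{-1}\big]_{11}=-\rho+\Gamma Z\,\frac{C-Z}{1-\beta Z+\rho Z^2}.$$

The normal and Andreev amplitudes are $[F(Z)\pm F(-Z)]/2$. By Eq. (5), the mode contributes $1-\mathrm{Re}\,F(Z)F(-Z)^*$.

As $L/\xi_T\to\infty$, the thermal average removes all nonzero harmonics in $\theta$, by the Riemann–Lebesgue lemma. Write the last fraction as $\sum_kc_kZ^k$, with real $c_k$. What remains is

$$g=\Gamma+\Gamma^2\kappa\,B(-\kappa),\qquad B(x)=\sum_kc_k^2x^k=\frac{(C^2+x)(1+\rho x)-2C\beta x}{(1-\rho x)\,[(1+\rho x)^2-\beta^2x]}.$$

For $0<x<1$, $B(x)$ is the mean squared modulus of that fraction on the circle $|Z|=\sqrt x$, evaluated by residues. Negative $x$ follows by analytic continuation.

Thus $g$ is a linear-fractional function of $C^2$ with a pole at $C^2=-\eta^2$. It equals $\Gamma(1+\kappa)/(1+\rho^2\kappa)$ at $C=1$ and $\Gamma(1-\kappa^2)/(1-\rho^2\kappa^2)$ at $C=0$. These three facts give Eq. (17).

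For small $\Gamma$ and $1-\kappa$, the line is a conductance dip at $\varphi=\pi$. Its relative depth is $\Gamma/[\Gamma+2(1-\kappa)]$ and its half-width is $\Gamma/2+1-\kappa$. The depth is of order unity as long as the loss per trip does not exceed $\Gamma$.

## 4. Conclusions

The factor $E_c/T$ is not an intrinsic limit on phase-sensitive conductance in a many-mode metal. With coplanar mirrors and scattering that conserves the normal momentum, the amplitude is given by Eq. (9) and does not contain $L/\xi_T$. For diffusive transverse motion it takes the universal value (13), which depends only on the number of modes, the contact areas and the Andreev probability. Normal reflection at the mirrors does not restrict their separation.

Equations (7), (8) and (10) are exact within the scattering model, and Eq. (17) is exact in the limit $L/\xi_T\to\infty$. The remaining results hold to leading quasiclassical order.

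The bar must still be short compared with the phase-breaking length and with the mean free path for point defects. We have not shown that Eq. (1) can be exceeded when isotropic scattering dominates. The sample of Ref. [1], with $L\gg l$, is of that kind, so our formulas do not reinterpret its data. They predict a much larger effect in a different geometry, which has yet to be tested. A direct test would be to introduce a step of height $\sim\xi_T$ between the mirrors, which should suppress the oscillations as described by Eq. (15).
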